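# Sharp bounds for similar copies of a pattern in general position

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ábrego and Fernández-Merchant conjectured that $n$ points in the plane, no $m$ of them collinear, can contain $n^{2-o(1)}$ similar copies of any fixed pattern that has no $m$ collinear points. We prove this conjecture. For all patterns outside an explicit class of measure zero, we show that the maximum is $n^2\exp(-\Theta((\log n)^\beta))$ and determine $\beta$. For every triangle and every regular polygon, $\beta=1/2$. The upper bound uses a new sharp sumset estimate: a set $A$ with no three collinear points satisfies $|A+A|\ge |A|\exp(c\sqrt{\log|A|})$. We also show that the maximum number of similar copies of a triangle in a parallelogram-free set is $\Theta(n^{3/2})$, which disproves a second conjecture of the same authors.

## 1. Introduction

A *pattern* is a set $P=\{p_1,\dots,p_k\}\subset\mathbb C$ with $k\ge3$. Let $S_P(Q)$ be the number of subsets of $Q$ of the form $w+zP$ with $z\neq0$. We consider three maxima of $S_P(Q)$ over $n$-point sets $Q\subset\mathbb C$:

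- $S_P(n)$, over all such sets;
- $S_P(n,m)$, over sets with no $m$ collinear points;
- $S_P^{\nparallel}(n)$, over sets with no three collinear points and no parallelogram.

### Previous results

The main theorem of Ábrego and Fernández-Merchant [2] states that if $P$ and $A$ have no $m$ collinear points, then
$$S_P(n,m)=\Omega\big(n^{i_P(A)}\big),\qquad i_P(A)=\frac{\log(I\,S_P(A)+|A|)}{\log|A|},$$
where $I$ is the number of rotational symmetries of $P$. They obtain the exponents $1.707$ for the equilateral triangle, $1.563$ for the square, $1.397$ for almost all triangles, and $\log(k^2+k)/\log(k^2-k+1)$ in general. Ábrego, Elekes and Fernández-Merchant [1] proved $S_P(n,m)=o(n^2)$, so $i_P(A)<2$ always. The paper [2] also proves
$$\Omega(n\log n)\le S_P^\nparallel(n)\le n^{3/2}+n$$
for parallelogram-free $P$. Its Conjecture 1 is $S_P(n,m)\ge n^{2-o(1)}$, and its Conjecture 2 is $S_P^\nparallel(n)\le n^{1+o(1)}$. I know of no later improvement of these bounds.

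Without restrictions, Elekes and Erdős [6] proved $S_P(n)\ge n^2\exp(-O((\log n)^{1-b}))$ for some $b=b(P)>0$. Laczkovich and Ruzsa [11] proved that $S_P(n)=\Theta(n^2)$ exactly when all cross-ratios of $P$ are algebraic.

### New results

Let $F\subset\mathbb C$ be the field generated by the cross-ratios of $P$, with $F=\mathbb Q$ if $k=3$. Let $t$ be its transcendence degree over $\mathbb Q$. Call $P$ *exceptional* if $t\ge1$ and $F$ is algebraic over $F\cap\mathbb R$. Concyclic points with a transcendental cross-ratio are an example.

**Theorem 1.** *Fix $m\ge3$ and a pattern $P$ with no $m$ collinear points.*

*(a) If $P$ is not exceptional, then*
$$S_P(n,m)=n^2\exp\big(-\Theta((\log n)^{\beta})\big),\qquad \beta=\max\Big\{\frac12,\frac t{t+1}\Big\}.$$

*(b) If $P$ is exceptional, then*
$$n^2\exp\big(-O((\log n)^{\frac{t+1}{t+2}})\big)\le S_P(n,m)\le n^2\exp\big(-\Omega((\log n)^{\frac t{t+1}})\big).$$

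*(c) Whenever $t\ge1$, we have $S_P(n)=n^2\exp(-\Theta((\log n)^{t/(t+1)}))$.*

Thus Conjecture 1 of [2] holds for every pattern, and every instance of the main theorem of [2] is improved by a power of $n$.

Triangles and regular polygons have $t=0$, so $\beta=1/2$. For $k\ge4$, almost every pattern has $t=k-3$ and $F\cap\mathbb R=\mathbb Q$, so $\beta=(k-3)/(k-2)$. I do not know the correct exponent in (b).

The upper bounds come from two sumset theorems.

**Theorem 2.** *Let $K\ge3$, and let $A$ be a finite nonempty subset of a real vector space. If $|A+A|\le K|A|$ and every line contains at most $K$ points of $A$, then $\log|A|\le C\log^2K$, where $C$ is absolute.*

In particular, $n$ points with no three collinear determine at least $n\exp(c\sqrt{\log n})$ midpoints when $n$ is large. This matches the Behrend-type constructions of Stanchescu [15] and Pach [12], up to the value of $c$. The strongest Freiman-type theorem I know, due to Raghavan [13], gives $n\exp(c\sqrt{\log n}/\log\log n)$ when applied directly.

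**Theorem 3.** *Let $\lambda_1,\dots,\lambda_t\in\mathbb C$ be algebraically independent, with $t\ge1$, and let $K\ge3$. If $A\subset\mathbb C$ is finite and nonempty, $|A+A|\le K|A|$, and $|A+\lambda_i\cdot A|\le K|A|$ for all $i$, then $\log|A|=O_t((\log K)^{1+1/t})$.*

The case $t=1$ is due to Conlon and Lim [4].

Our last result disproves Conjecture 2 of [2].

**Theorem 4.** *For every nondegenerate triangle $T$, we have $S_T^\nparallel(n)=\Theta(n^{3/2})$.*

## 2. Preliminaries

We write $hA$ for the $h$-fold sumset and $\lambda\cdot A$ for a dilate. A set is *Sidon* if $a+b=c+d$ in it implies $\{a,b\}=\{c,d\}$. Logarithms are natural, and $\kappa=\log K$. We always assume that $K$ exceeds a suitable absolute constant. This is harmless, since $K$ may be replaced by a fixed power of itself.

We use the following known results. For (T1)–(T3), see [16] and [17, Chapter 7].

**(T1) Plünnecke–Ruzsa calculus.** If $|A+A|\le K|A|$, then $|aA-bA|\le K^{a+b}|A|$. For finite nonempty sets, $|X||Y+Z|\le|X+Y||X+Z|$. Given $Y$ and $B$, there is $X$ with $Y\subset X+B-B$ and $|X|\le|Y+B|/|B|$.

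**(T2) Balog–Szemerédi–Gowers.** Suppose a bipartite graph has parts of size $n$ and at least $n^2/K$ edges. Then the parts have subsets $A,B$ of size at least $K^{-O(1)}n$ such that every $a\in A$ and $b\in B$ are joined by at least $K^{-O(1)}n^2$ walks of length three.

Also, let $E(\Gamma)$ count the solutions of $a+b=c+d$ in $\Gamma$. If $E(\Gamma)\ge|\Gamma|^3/K$, then some $\Gamma'\subset\Gamma$ has $|\Gamma'|\ge K^{-O(1)}|\Gamma|$ and $|\Gamma'+\Gamma'|\le K^{O(1)}|\Gamma'|$.

**(T3) Ruzsa's modelling lemma.** Let $S$ be a finite subset of a torsion-free abelian group, let $J\ge2$, and let $N\ge|JS-JS|$. Then some subset of $S$ of size at least $|S|/J$ is Freiman $J$-isomorphic to a subset of $\mathbb Z/N\mathbb Z$.

**(T4) The weak polynomial Freiman–Ruzsa theorem** (Gowers, Green, Manners and Tao [9], using [10]). If $A$ is a finite subset of a torsion-free abelian group and $|A+A|\le K|A|$, then some $A'\subset A$ with $|A'|\ge K^{-O(1)}|A|$ has affine dimension $O(\kappa)$ over $\mathbb Q$.

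We also use basic properties of Shannon entropy $H$, Pinsker's inequality, and the Kaimanovich–Vershik inequality for independent variables:
$$H(X+Y+Z)-H(X+Y)\le H(Y+Z)-H(Y).\tag{1}$$

### Normalizing the pattern

For $j\ge3$ put
$$\lambda_j=\frac{(p_j-p_1)(p_2-p_3)}{(p_2-p_j)(p_3-p_1)}.$$
These are the images of the $p_j$ under the Möbius map sending $p_1,p_2,p_3$ to $0,\infty,1$. Hence $\lambda_3=1$, each $\lambda_j\ne0$, and $F=\mathbb Q(\lambda_3,\dots,\lambda_k)$.

Define $\ell_1(x,y)=x$, $\ell_2(x,y)=y$, and $\ell_j(x,y)=x+\lambda_jy$ for $j\ge3$. The invertible substitution
$$x=(p_2-p_3)(w+p_1z),\qquad y=(p_3-p_1)(w+p_2z)$$
gives
$$w+p_jz=c_j\,\ell_j(x,y)\qquad(1\le j\le k),\tag{2}$$
with nonzero constants $c_j$ depending only on $P$. The same holds coordinatewise for vectors in $\mathbb C^d$.

## 3. The lower bounds in Theorem 1

The construction combines the pseudo-grids of Elekes and Erdős [6] with Behrend's spheres [3] and a generic projection, as in [7, 12]. Each vertex of $P$ gets its own sphere.

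**Lemma 5.** *Let $A_1,\dots,A_k\subset\mathbb C^d$ be finite. Suppose that $E$ pairs $(w,z)\in\mathbb C^d\times\mathbb C^d$ satisfy $w+p_jz\in A_j$ for all $j$. Put $\widetilde Q=\bigcup_j\{p_j\}\times A_j$, and let $n\ge|\widetilde Q|$. Then:*

1. *$S_P(n)\ge E$.*
2. *If $P$ has no $m$ collinear points and no $A_j$ has three points on a real line, then $S_P(n,m)\ge E$.*
3. *If in addition $m=3$ and $\widetilde Q$ is Sidon, then $S_P^\nparallel(n)\ge E$.*

*Proof.* Consider complex-linear maps $\pi:\mathbb C^{1+d}\to\mathbb C$. If $u,v$ are linearly independent over $\mathbb R$, then $\operatorname{Im}(\pi(u)\overline{\pi(v)})$ is a nonzero real polynomial in $\pi$. Indeed, this is clear both when $u,v$ are independent over $\mathbb C$ and when $u$ is a nonreal multiple of $v$. So a generic $\pi$ is injective on $\widetilde Q$, creates no new collinear triple, and creates no new relation $a+b=c+d$.

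Each pair $(w,z)$ gives a different subset $\{(0,w)+p_j(1,z):1\le j\le k\}$ of $\widetilde Q$, and $\pi$ maps this subset to a similar copy of $P$.

Under the hypotheses of part 2, a real line with constant first coordinate meets $\widetilde Q$ in at most two points. Any other real line projects injectively to a line in the first coordinate, so it meets $\widetilde Q$ in at most $m-1$ points. Adding generic points to $\pi(\widetilde Q)$ until there are $n$ points proves all three parts. ∎

**Boxes.** Put $F_0=F\cap\mathbb R$. As a subfield of a finitely generated field, $F_0$ is finitely generated. Choose:

- a transcendence basis $\tau_1,\dots,\tau_r$ of $F_0$, extended to a transcendence basis $\tau=(\tau_1,\dots,\tau_t)$ of $F$;
- a basis $a_1,\dots,a_e$ of $F_0$ over $\mathbb Q(\tau_1,\dots,\tau_r)$;
- a basis $b_1,\dots,b_f$ of $F$ over $F_0(\tau_{r+1},\dots,\tau_t)$.

The products $a_ib_l$ form a basis of $F$ over $\mathbb Q(\tau)$. Let $\mathcal B(M,N)$ be the set of combinations of the elements $a_ib_l\tau^\alpha$, for $\alpha\in\{0,\dots,M-1\}^t$, with integer coefficients in $[-N,N]$. Its size is $(2N+1)^{efM^t}$.

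Choose a nonzero $g\in\mathbb Z[\tau]$ such that multiplication by each $g\lambda_j$ has entries in $\mathbb Z[\tau]$ in the basis $(a_ib_l)$. These fixed matrices raise degrees by a bounded amount and coefficients by a bounded factor. So for a constant $C=C(P)$, the boxes
$$\mathcal B=\mathcal B(M,2^M),\qquad \mathcal B'=\mathcal B(M+C,C2^M)$$
satisfy $g\ell_j(x,y)\in\mathcal B'$ for all $x,y\in\mathcal B$ and all $j$.

If $r<t$, put $d=1$ and $s=t$. If $r=t$, put $d=M$ and $s=t+1$. In both cases $dM^t=M^s$ and $r+1\le s$. Consequently both $\log|\mathcal B^d|$ and $\log|\mathcal B'^d|$ equal
$$(ef\log2)M^{s+1}+O(M^s).\tag{3}$$

**Spheres.** The elements $b_l\tau_{r+1}^{\alpha_{r+1}}\cdots\tau_t^{\alpha_t}$ are linearly independent over $F_0$. Their $F_0$-span $V\subset F$ contains $\mathcal B'$. Let $q:V^d\to F_0$ be the sum of the squares of all coordinates in this basis. Since $F_0\subset\mathbb R$, we have $q(v)>0$ for $v\ne0$.

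No level set of $q$ has three points on a real line. To see this, suppose that $u$, $u+v$, $u+\rho v$ are distinct points of $V^d$ with $\rho\in\mathbb R$. Then $\rho\in F$, so $\rho\in F_0$. The map $\xi\mapsto q(u+\xi v)$ on $F_0$ is a polynomial of degree exactly two, so it cannot take the same value at $0$, $1$ and $\rho$.

On $\mathcal B'^d$, each value of $q$ is an integer combination of $O(M^r)$ fixed elements $a_ia_{i'}\tau_1^{\alpha_1}\cdots\tau_r^{\alpha_r}$, with coefficients of size $e^{O(M)}$. So $q$ takes at most $\exp(O(M^{r+1}))\le\exp(O(M^s))$ values there.

By pigeonhole, there is a set $\mathcal E\subset\mathcal B^d\times\mathcal B^d$ with
$$|\mathcal E|\ge|\mathcal B^d|^2\exp(-O(M^s))$$
on which each of the $k$ functions $q(g\ell_j(x,y))$ is constant. Put $A_j=c_j\cdot\ell_j(\mathcal E)$. Then $|A_j|\le|\mathcal B'^d|$, and $A_j$ has no three points on a real line.

Take $M$ maximal with $k|\mathcal B'^d|\le n$. By (2), (3) and Lemma 5,
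$$S_P(n,m)\ge|\mathcal E|\ge n^2\exp\big(-O((\log n)^{s/(s+1)})\big).$$
Here $s=1$ if $t=0$, $s=t+1$ if $P$ is exceptional, and $s=t$ otherwise. This proves the lower bounds in (a) and (b). For (c), take $d=1$, $s=t$ and $\mathcal E=\mathcal B\times\mathcal B$, and use part 1 of Lemma 5.

## 4. Proof of Theorem 2

We first model a large part of $A$ in a cyclic group that is not much larger than $A$. Its large Fourier coefficients then form a fairly small set. Using (T4), we find a large part of that set whose iterated sumsets grow polynomially, with degree $O(\kappa)$. This produces a direction in which $A$ has a rich line. All implied constants in this section are absolute.

### 4.1. Slow growth on a large subset

The entropy minimization below adapts an argument of Raghavan [13], which builds on [9]. We use a constant penalty, so that the subset keeps polynomial density.

**Lemma 6.** *Let $A$ be a finite nonempty subset of an abelian group with $|A+A|\le K|A|$, and put $J=\lceil\kappa^2\rceil$. Then some $S\subset A$ satisfies*
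$$|S|\ge K^{-O(1)}|A|,\qquad |JS-JS|\le\exp(O(\kappa^{3/2}))\,|A|.$$

*Proof.* Define $\eta>0$ by $1+2\eta=2^{1/12}$. By compactness, choose independent $A$-valued random variables $X,Y$ that minimize
$$H(X+Y)-\tfrac{1+\eta}2\big(H(X)+H(Y)\big).$$
Let $X_i$ and $Y_i$ be sums of $i$ independent copies of $X$ and $Y$, respectively. Put
$$a_i=\tfrac12(H(X_i)+H(Y_i)),\qquad b_i=H(X_i+Y_i),\qquad d_i=b_i-a_i\ge0.$$
Comparison with uniform variables gives $d_1+\eta(\log|A|-a_1)\le\kappa$. Hence
$$d_1\le\kappa,\qquad H(X)\ge\log|A|-O(\kappa).\tag{4}$$

Regard $X,Y$ as the first summands of $X_{i+1},Y_{i+1}$. Conditioned on the values of these two sums, $X$ and $Y$ are still independent and $A$-valued. Moreover,
$$\tfrac12\big(H(X\mid X_{i+1})+H(Y\mid Y_{i+1})\big)=a_1+a_i-a_{i+1},$$
$$H(X+Y\mid X_{i+1},Y_{i+1})\le H(X+Y\mid X_{i+1}+Y_{i+1})=b_1+b_i-b_{i+1}.$$
Minimality therefore gives $b_{i+1}-b_i\le(1+\eta)(a_{i+1}-a_i)$. Equivalently,
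$$d_{i+1}-d_i\le\eta(a_{i+1}-a_i).\tag{5}$$

By (1), $H(X_{2i})\le H(X_{2i}+Y_i)\le2b_i-H(Y_i)$. Averaging this with the symmetric inequality gives $a_{2i}-a_i\le2d_i$. Summing (5) from $i$ to $2i-1$ now yields $d_{2i}\le(1+2\eta)d_i$. So when $i$ is a power of two, $d_i\le\kappa i^{1/12}$, and
$$H(X_i)-H(X)\le2(a_i-a_1)=O(\kappa i^{1/12}).$$

Fix a power of two $i$ with $\kappa^6\le i<2\kappa^6$. Let $U$ be uniform on $A$ and independent of the other variables, and put $Z=U+X_i$. By (1) and (4),
$$H(Z)-H(X_i)\le H(U+X)-H(X)=O(\kappa).$$
Thus $H(Z)\le\log|A|+h$ for some positive $h=O(\kappa^{3/2})$.

By (1), the increments of $l\mapsto H(U+X_l)$ are nonincreasing. So, for a copy of $X$ independent of $Z$,
$$\sum_x\Pr(X=x)\,D_{\rm KL}(Z+x\,\|\,Z+X)=H(Z+X)-H(Z)\le h/i.$$
Let $S$ be the set of $x\in A$ for which this divergence is at most $2h/i$. Then $\Pr(X\in S)\ge1/2$, so
$$H(X)\le\log2+\tfrac12\log|S|+\tfrac12\log|A|.$$
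With (4), this gives $|S|\ge K^{-O(1)}|A|$.

Let $u\in JS-JS$. By Pinsker's inequality and the triangle inequality, the total variation distance between $Z+u$ and $Z$ is at most
$$2J\sqrt{h/i}=O(\kappa^{-1/4})\le1/4.$$
The mass function $p$ of $Z$ is bounded by $1/|A|$. So $-\log(|A|p(Z))$ is nonnegative, with mean at most $h$. By Markov's inequality, the set $W=\{z:p(z)\ge e^{-2h}/|A|\}$ satisfies $\Pr(Z\in W)\ge1/2$. Hence $\Pr(Z+u\in W)\ge1/4$.

The sum of $\Pr(Z+u\in W)$ over all $u$ in the group is $|W|$. Therefore $|JS-JS|\le4|W|\le4e^{2h}|A|$. ∎

### 4.2. Polynomial growth for small sets

**Lemma 7.** *Let $\Gamma$ be a finite nonempty subset of an abelian group, with $|\Gamma+\Gamma|\le K|\Gamma|$ and $\log|\Gamma|\le\kappa^{3/2}$. Then some $\Gamma'\subset\Gamma$ with $|\Gamma'|\ge K^{-O(1)}|\Gamma|$ satisfies*
$$|h\Gamma'|\le(2h+1)^{O(\kappa)}e^{O(\kappa^2)}\qquad\text{for all }h\ge1.$$

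*Proof.* Take $S\subset\Gamma$ from Lemma 6, and translate so that $0\in S$. Then $|JS|\le\exp(O(\kappa^{3/2}))$, and $|S+S|\le K_1|S|$ with $K_1=K^{O(1)}$.

Choose a maximal subset $\{\gamma_1,\dots,\gamma_s\}$ of $S$ with distinct subset sums. Since $2^{\min(s,J)}\le|JS|$ and $J\ge\kappa^2$, we have $s=O(\kappa^{3/2})$. Define $\theta(x)=\sum x_i\gamma_i$ for $x\in\mathbb Z^s$. By maximality, we can choose for each $\gamma\in S$ a lift $\tilde\gamma\in\{-1,0,1\}^s$ with $\theta(\tilde\gamma)=\gamma$.

Let $U$ be the real span of $\ker\theta\cap[-4,4]^s$, and put $f(\gamma)=\tilde\gamma+U\in\mathbb R^s/U$. By the definition of $U$, the sum $f(\gamma)+f(\gamma')$ depends only on $\gamma+\gamma'$.

Let $\mu$ be the largest size of a fibre of $f$. Translating a largest fibre by one element of each fibre gives disjoint subsets of $S+S$. Hence $\mu|f(S)|\le K_1|S|$. Let $D$ be the set of values whose fibres have size at least $\mu/(2K_1)$. These fibres cover at least half of $S$, so $|D|\ge|S|/(2\mu)$. Also
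$$|D+D|\,\frac{\mu}{2K_1}\le|S+S|\le2K_1\mu|D|.$$
By (T4), some $D'\subset D$ with $|D'|\ge K^{-O(1)}|D|$ has real affine dimension $r=O(\kappa)$. Put $\Gamma'=f^{-1}(D')$. Then $|\Gamma'|\ge K^{-O(1)}|\Gamma|$.

Fix $\gamma_0\in\Gamma'$ and let $V=\{\tilde\gamma-\tilde\gamma_0:\gamma\in\Gamma'\}\subset[-2,2]^s$. The image of $V$ modulo $U$ spans an $r$-dimensional space. Choose $w_1,\dots,w_r\in V$ whose images have the largest possible determinant in absolute value. By Cramer's rule, every element of $V$ is, modulo $U$, a combination of the $w_i$ with coefficients in $[-1,1]$. Choose also a basis $(u_l)$ of $U$ from $\ker\theta\cap[-4,4]^s$.

Every element of $hV$ has the form $\sum x_iw_i+\sum y_lu_l$ with real coefficients and $|x_i|\le h$. Rounding all coefficients to nearest integers leaves a remainder in $\mathbb Z^s\cap[-2s,2s]^s$. Since $\theta(u_l)=0$,
$$|h\Gamma'|=|\theta(hV)|\le(2h+1)^r(4s+1)^s.$$
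Finally, $s\log(4s+1)=O(\kappa^2)$. ∎

### 4.3. Completing the proof

Let $A$ be as in Theorem 2.

**Step 1: a model.** By Lemma 6 and (T3), there are a set $B\subset G=\mathbb Z/N\mathbb Z$ and a Freiman $J$-isomorphism $\phi$ from $B$ onto a subset of $A$, with $J=\lceil\kappa^2\rceil$, such that
$$|B|\ge K^{-O(1)}|A|,\qquad M:=N/|B|\le\exp(O(\kappa^{3/2})).$$
In particular $|B+B|\le K_1|B|$ with $K_1=K^{O(1)}$.

**Step 2: the large spectrum.** For a character $\gamma$ of $G$, put $\widehat B(\gamma)=\sum_{x\in B}\overline{\gamma(x)}$. We write the dual group additively. Parseval's identity and Cauchy–Schwarz give
$$\sum_\gamma|\widehat B(\gamma)|^2=M|B|^2,\qquad\sum_\gamma|\widehat B(\gamma)|^4=N\,E(B)\ge M|B|^4/K_1.$$
Let $\Gamma_0=\{\gamma:|\widehat B(\gamma)|^2\ge|B|^2/(2K_1)\}$. Characters outside $\Gamma_0$ contribute at most $M|B|^4/(2K_1)$ to the second sum. Hence
$$M/(2K_1)\le|\Gamma_0|\le2K_1M.$$

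Following Shkredov [14], put $g=\sum_{\gamma\in\Gamma_0}(\widehat B(\gamma)/|\widehat B(\gamma)|)\,\gamma$. Its mean on $B$ is at least $|\Gamma_0|/\sqrt{2K_1}$. By Hölder's inequality,
$$N\,E(\Gamma_0)\ge\sum_{x\in G}|g(x)|^4\ge|B||\Gamma_0|^4/(2K_1)^2.$$
Thus $E(\Gamma_0)\ge|\Gamma_0|^3/(2K_1)^3$.

Apply (T2), and then Lemma 7 with $K$ replaced by a sufficiently large fixed power of $K$. We obtain $\Gamma\subset\Gamma_0$ and an absolute constant $C_1>0$ such that
$$|\Gamma|\ge K^{-C_1}M,\qquad|\widehat B(\gamma)|^2\ge K^{-C_1}|B|^2\quad(\gamma\in\Gamma),\tag{6}$$
and $|h\Gamma|\le(2h+1)^{O(\kappa)}e^{O(\kappa^2)}$ for all $h$.

Let $L=2^j$ be the least power of two greater than $8K^{2C_1+1}$. Then $j=O(\kappa)$, so $6j\le J$. Put
$$h=L^3,\qquad R=|h\Gamma|\le e^{O(\kappa^2)}.$$

**Step 3: many usable directions.** Put $D=B-B$. By (T1), $D+D\subset X+D$ for some $X$ with $|X|\le K^{O(1)}$. For each $y_0\in D$, choose successively $x_i\in X$ and $y_{i+1}\in D$ with
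$$2y_i=x_i+y_{i+1}\qquad(0\le i<j).$$
Let $T$ be a largest set of starting points $y_0$ sharing one sequence $(x_0,\dots,x_{j-1})$. Then
$$|T|\ge|D|/|X|^j\ge e^{-O(\kappa^2)}|A|.\tag{7}$$

Let $v=y_0-y_0'$ be a nonzero element of $T-T$. Then $2^iv=y_i-y_i'\in2D$ for $0\le i\le j$. By binary expansion, $lv\in W:=2jD$ for $0\le l<L$.

Since $6j\le J$, the map $\phi$ induces an injection $\phi_*$ on $W$. It satisfies $\phi_*(b-b')=\phi(b)-\phi(b')$ for $b,b'\in B$, and $\phi_*(x+y)=\phi_*(x)+\phi_*(y)$ whenever $x,y,x+y\in W$. Hence $\phi_*(lv)=l\phi_*(v)$ for $0\le l<L$, and $\phi_*(v)\ne0$.

So for fixed $x$, the indices $0\le l<L$ with $x+lv\in B$ give distinct collinear points $\phi(x+lv)$ of $A$. Therefore
$$\sum_{l=0}^{L-1}1_B(x+lv)\le K\qquad\text{for all }x\in G\text{ and all nonzero }v\in T-T.\tag{8}$$

**Step 4: the bound $|T|<2R$.** Suppose that $|T|\ge2R$. Put $\psi(v)=|\Gamma|^{-1}\sum_{\gamma\in\Gamma}\gamma(v)$. Then $|\psi|^{2h}$ is a nonnegative combination of characters. The coefficient of the trivial character is the probability that two independent sums of $h$ random elements of $\Gamma$ coincide, which is at least $1/R$. Thus
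$$\sum_{y,y'\in T}|\psi(y-y')|^{2h}\ge|T|^2/R.$$
The diagonal contributes $|T|\le|T|^2/(2R)$. So some nonzero $v\in T-T$ has $|\psi(v)|^{2h}\ge1/(2R)$.

Put $\omega=\psi(v)/|\psi(v)|$. Since $L>K$ and $\log R=O(\kappa^2)$,
$$\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}|\gamma(v)-\omega|^2=2(1-|\psi(v)|)\le\frac{\log(2R)}{L^3}\le\frac1{8L^2}.$$
So at least half of the $\gamma\in\Gamma$ satisfy $|\gamma(v)-\omega|\le1/(2L)$. For these, $\big|\sum_{l=0}^{L-1}(\bar\omega\gamma(v))^l\big|\ge L/2$.

Let $\Phi(x)=\sum_{l=0}^{L-1}\bar\omega^{\,l}1_B(x+lv)$. By (8), $|\Phi|\le K$, and clearly $\sum_x|\Phi(x)|\le L|B|$. Parseval's identity and (6) give
$$KL|B|\ge\sum_x|\Phi(x)|^2=\frac1N\sum_\gamma|\widehat B(\gamma)|^2\Big|\sum_{l=0}^{L-1}(\bar\omega\gamma(v))^l\Big|^2\ge\frac{|B|L^2}{8K^{2C_1}}.$$
This contradicts the choice of $L$. Hence $|T|<2R$, and (7) gives $\log|A|=O(\kappa^2)$. ∎

## 5. Theorem 3 and the upper bounds in Theorem 1

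**Proof of Theorem 3.** Apply (T4), translate, and replace $K$ by a fixed power. We may then assume that the $\mathbb Q$-span $V$ of $A$ has dimension $O(\kappa)$. We may also assume $|A|\ge2$.

Choose a basis $v_1,\dots,v_d$ of the $\mathbb Q(\lambda_1,\dots,\lambda_t)$-span of $A$, scaled so that all elements of $A$ have polynomial coordinates. Expand elements in the $\mathbb Q$-linearly independent family $\lambda^\alpha v_j$, where $\alpha\in\mathbb Z^t$. Order the indices $(j,\alpha)$ lexicographically. Multiplication by $\lambda_i$ shifts $\alpha$ by the unit vector $e_i$ and preserves this order.

Let $X$ be uniform on $A$. Let $h(j,\alpha)$ be the entropy of its $(j,\alpha)$ coordinate, conditioned on all earlier coordinates. Only finitely many coordinates are not identically zero, and the chain rule gives $\sum h=\log|A|$.

If $h(j,\alpha)>0$, then that coordinate is not a linear combination of the earlier coordinates on $V$. So the support of $h$ has size $\sigma\le\dim V=O(\kappa)$.

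Let $X'$ be an independent copy of $X$. The conditional entropy of the $(j,\alpha)$ coordinate of $X+\lambda_iX'$, given the earlier coordinates, is at least $\max\{h(j,\alpha),h(j,\alpha-e_i)\}$. This follows by conditioning further on $X'$ or on $X$. Summing gives
$$\log|A|+\kappa\ge H(X+\lambda_iX')\ge\log|A|+\frac12\sum_{j,\alpha}|h(j,\alpha)-h(j,\alpha-e_i)|.\tag{9}$$

Put $M=\lceil(2\sigma)^{1/t}\rceil$, and let $\delta$ be uniform on $\{0,\dots,M-1\}^t$. For each $(j,\alpha)$, we have $h(j,\alpha+\delta)=0$ with probability at least $1/2$. By (9) and the triangle inequality,
$$\tfrac12\log|A|\le\mathbb E_\delta\sum_{j,\alpha}|h(j,\alpha)-h(j,\alpha+\delta)|\le2\kappa tM=O_t(\kappa^{1+1/t}).\qquad∎$$

**Proof of the upper bounds in Theorem 1.** Suppose $|Q|=n$ and $S_P(Q)\ge n^2/K$. By (2), there is a bipartite graph between $c_1^{-1}\cdot Q$ and $c_2^{-1}\cdot Q$ with at least $n^2/K$ edges, such that each edge $(x,y)$ satisfies $x+\lambda_jy\in c_j^{-1}\cdot Q$ for all $j\ge3$.

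Take $A\subset c_1^{-1}\cdot Q$ and $B\subset c_2^{-1}\cdot Q$ from (T2). For fixed $a\in A$ and $b\in B$, each walk $a,b',a',b$ gives a different representation
$$a+\lambda_jb=(a+\lambda_jb')-(a'+\lambda_jb')+(a'+\lambda_jb)$$
by three elements of $c_j^{-1}\cdot Q$. Hence $|A+\lambda_j\cdot B|\le K^{O(1)}n$ for all $j\ge3$. Since $\lambda_3=1$, (T1) gives
$$|A+\lambda_j\cdot A|\le\frac{|A+\lambda_j\cdot B|\,|A+B|}{|B|}\le K^{O(1)}|A|\qquad(j\ge3).$$
Recall that $|A|\ge K^{-O(1)}n$.

If $Q$ has no $m$ collinear points, then neither does $A$, and Theorem 2 gives $\log n=O_m(\kappa^2)$. If $t\ge1$, then some $t$ of the $\lambda_j$ are algebraically independent, and Theorem 3 gives $\log n=O_t(\kappa^{1+1/t})$ with no assumption on lines. These two estimates give all the upper bounds, and Theorem 1 is proved. ∎

## 6. Proof of Theorem 4

The upper bound is in [2]. For the lower bound we construct three Sidon sets of size at most $q^2$ with $\Omega(q^3)$ zero-sum triples.

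Related finite-field constructions appear in work on a problem of Fischer and Matoušek [5, 8]. Ours uses the classical pencil of cubics attached to the Pappus configuration. It was suggested by the Blaschke–Walberer webs formed by lines on a cubic threefold.

In this section, $i,j,k,l$ range over $\mathbb Z/3\mathbb Z$, and $q\equiv2\pmod3$ is a large prime.

### Step 1: three Sidon sets

For $c\in\mathbb F_q^*$, let
$$V_c=\{\xi\in(\mathbb F_q\setminus\{0,1\})^3:\xi_0\xi_1\xi_2=c\}.$$
Define injections $f_k:V_c\to G=(\mathbb F_q^*)^6$ by
$$f_k(\xi)=\big((1-\xi_{j-k})_{j},\ (1-1/\xi_{k-i})_{i}\big).$$

Each image is Sidon. Indeed, suppose $f_k(\xi)f_k(\xi')=f_k(\zeta)f_k(\zeta')$. For each $l$, this gives
$$(1-\xi_l)(1-\xi_l')=(1-\zeta_l)(1-\zeta_l'),\qquad \xi_l\xi_l'=\zeta_l\zeta_l'.$$
Thus $\{\xi_l,\xi_l'\}=\{\zeta_l,\zeta_l'\}$. So $\zeta$ agrees with one of $\xi,\xi'$ in two coordinates, and hence in all three. Then $\zeta'$ equals the other.

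### Step 2: many triples with the same product

For $\alpha,u\in(\mathbb F_q^*)^3$, put
$$x_i=\sum_l\alpha_lu_{i+l},\qquad y_j=\sum_l\frac{u_{j-l}}{\alpha_l},\qquad\beta_l=\alpha_{l+1}\alpha_{l+2},\qquad\gamma_l=\alpha_l-\frac{\beta_l}{\alpha_l}.$$
Comparing the coefficients of $u_k,u_{k+1},u_{k+2}$ shows that
$$x_{k-l}=\beta_ly_{k+l}+\gamma_lu_k\qquad\text{for all }k,l.\tag{10}$$

Let $X=\prod_l x_l$, $Y=\prod_l\beta_ly_l$ and $U=\prod_l\gamma_lu_l$, regarded as cubic forms in $u$. By (10), $X\equiv Y$ modulo each $u_k$, and $X\equiv U$ modulo $y_0$. So $X-Y-U$ is divisible by the four pairwise nonproportional linear forms $u_0,u_1,u_2,y_0$. Hence
$$X=Y+U.$$

Normalize $\alpha_0=u_0=1$. For $q^4-O(q^3)$ choices of $(\alpha,u)$, all of the $\gamma_l,x_i,y_j$ are nonzero. For each such choice, define $\xi^{(0)},\xi^{(1)},\xi^{(2)}$ by $\xi_l^{(k)}=\beta_ly_{k+l}/x_{k-l}$. By (10),
$$1-\xi_l^{(k)}=\frac{\gamma_lu_k}{x_{k-l}},\qquad 1-\frac1{\xi_l^{(k)}}=-\frac{\gamma_lu_k}{\beta_ly_{k+l}}.$$
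With $c=Y/X$, each $\xi^{(k)}$ lies in $V_c$. Moreover, for all $i$ and $j$,
$$\prod_k\big(1-\xi_{j-k}^{(k)}\big)=\frac UX=1-c,\qquad\prod_k\big(1-1/\xi_{k-i}^{(k)}\big)=-\frac UY=1-\frac1c.$$
So $\prod_kf_k(\xi^{(k)})$ depends only on $c$.

Different choices of $(\alpha,u)$ give different triples. Indeed, the products $\prod_k\xi_l^{(k)}$ are proportional to $\alpha_l^{-3}$, the products $\prod_l(1-\xi_l^{(k)})$ are proportional to $u_k^3$, and cubing is injective on $\mathbb F_q$.

Fix the most popular $c$, and from now on write $G$ additively. We obtain translates $B_k$ of $f_k(V_c)$, each of size at most $q^2$, with at least $q^3/2$ zero-sum triples in $B_0\times B_1\times B_2$.

### Step 3: lifting and removing collinear triples

**Claim.** Let $x\in B_k$, and let $0<b<a<q$ be coprime integers. Then at most $a^4$ elements $g\in G$ satisfy $x+bg,\ x+ag\in B_k$.

To prove this, let $\xi,\xi',\xi''\in V_c$ correspond to $x$, $x+bg$, $x+ag$. Fix $l$, and let $\sigma$ be the ratio of the coordinates of $g$ corresponding to $1-\xi_l$ and $1-1/\xi_l$. Then $\xi_l'=\xi_l\sigma^b$, $\xi_l''=\xi_l\sigma^a$, and
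$$(1-\xi_l\sigma^b)^a=(1-\xi_l)^{a-b}(1-\xi_l\sigma^a)^b.$$
The coefficient of $\sigma^b$ is $-a\xi_l\ne0$ on the left and $0$ on the right. So there are at most $a^2$ solutions $\sigma$. The choices for $l=0,1$ determine $\xi'$ and $\xi''$, and by coprimality these determine $g$. This proves the claim.

Define an injective homomorphism $\chi:G\to(\mathbb R/\mathbb Z)^{13}$ as follows. Its first six coordinates are a fixed embedding of $G$. The other seven are independent uniformly random homomorphisms to $\mathbb R/\mathbb Z$. Let $\tilde x\in[0,1)^{13}$ represent $\chi(x)$. The lifted sets $\widetilde B_k$ are Sidon and have rational coordinates.

Suppose that distinct points $\tilde x,\tilde y,\tilde z\in\widetilde B_k$ lie on a line in this order. Then $\tilde y-\tilde x=b\theta$ and $\tilde z-\tilde x=a\theta$, for coprime $0<b<a$ and a vector $\theta$ with $0<\|\theta\|_\infty<1/a$. By Bézout's identity, $\theta\equiv\chi(g)$ for some $g\in G$. By injectivity, $y=x+bg$ and $z=x+ag$. The order $N$ of $g$ satisfies $N\theta\in\mathbb Z^{13}$, so $a<N<q$.

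For a fixed $g$ of order $N>a$, a random homomorphism sends $g$ within $1/a$ of $0$ with probability at most $2/a+1/N\le3/a$. By the claim, the expected number of collinear triples in $\widetilde B_k$ with a given endpoint is at most
$$\sum_{a\ge2}a\cdot a^4(3/a)^7=:C_0<\infty.$$

Keep each element of each $\widetilde B_k$ independently with probability $\rho=(6C_0)^{-1/2}$. Then delete every endpoint of a kept collinear triple within the same set. Each zero-sum triple survives with probability at least $\rho^3(1-3C_0\rho^2)=\rho^3/2$. Fix an outcome in which $\Omega(q^3)$ triples survive.

The lifts of a zero-sum triple add up to a vector in $\{0,1,2\}^{13}$. Subtract the most popular such vector from one of the three sets. We obtain Sidon sets $A_0,A_1,A_2\subset\mathbb R^{13}$, each of size at most $q^2$ and with no three collinear points, that have $\Omega(q^3)$ zero-sum triples.

### Step 4: passing to the plane

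Write $T=\{p_0,p_1,p_2\}$ and $\mu_k=p_{k+1}-p_{k+2}$. Vectors $z_0,z_1,z_2\in\mathbb C^{13}$ have the form $z_k=w+p_kz$ exactly when $\sum\mu_kz_k=0$. So part 2 of Lemma 5 applies to the sets $\mu_k^{-1}\cdot A_k$, with $m=3$ and $E=\Omega(q^3)$.

It remains to check that $\widetilde Q=\bigcup_k\{p_k\}\times(\mu_k^{-1}\cdot A_k)$ is Sidon. Consider an equality between two sums of two points of $\widetilde Q$. Since the $p_k$ are affinely independent over $\mathbb R$, both sides use the same parts $k,l$.

If $k=l$, the equality is trivial because $A_k$ is Sidon. If $k\ne l$, it reads
$$a-a'=(\mu_k/\mu_l)(b'-b),\qquad a,a'\in A_k,\quad b,b'\in A_l.$$
The vectors are real and $\mu_k/\mu_l$ is not, so $a=a'$ and $b=b'$.

Choose a prime $q\equiv2\pmod3$ with $3q^2\le n$ and $q=\Omega(\sqrt n)$. Part 3 of Lemma 5 gives $S_T^\nparallel(n)=\Omega(n^{3/2})$. ∎
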